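\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The sharp lower bound for Schur products, by bordering]{The sharp
lower bound for Schur products,\\ by bordering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sharpening a result of Vyb\'iral [\textit{Adv.\ Math.}~2020], Khare
[\textit{Proc.\ Amer.\ Math.\ Soc.}~2021] proved that
$AA^* \circ BB^* \geq dd^* / \min(\rk A, \rk B)$ for nonzero complex
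matrices $A,B$ of equal size, where $d$ is the diagonal of $AB^T$, and
that the constant is optimal.

We show that this strengthening of the Schur product theorem follows from
a single application of the Schur product theorem itself. Border $AA^*$
and $BB^*$ by their factors, multiply entrywise, and add up the border.
The rank then appears in the corner, and the bound is a Schur complement.
The trace identities, tensor products and norm estimates of the earlier
proofs are not needed. The same argument gives a bound of higher rank and
a bound for any number of factors. The version for Hilbert--Schmidt
operators follows by truncation.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Schur's theorem and its rank-one refinements}

We first fix terminology. For Hermitian matrices $M,N$ of the same size,
$M \geq N$ means that $M-N$ is positive semidefinite. The \textit{Schur
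product} of two matrices $A = (a_{jk})$, $B = (b_{jk})$ of the same shape
is $A \circ B := (a_{jk} b_{jk})$.

The Schur product theorem~\cite{Schur} states that $M \circ N \geq 0$
whenever $M, N \geq 0$. Its proof takes one line: writing
$M = \sum_j x_j x_j^*$ and $N = \sum_k y_k y_k^*$, we have
\begin{equation}\label{Eschur}
M \circ N = \sum_{j,k} (x_j \circ y_k)(x_j \circ y_k)^* \geq 0.
\end{equation}

The following \textbf{notation} is in force throughout.
\begin{itemize}
\item $\Id_n$ is the $n \times n$ identity matrix, $e_j$ is the $j$th
standard basis vector, and $\be := (1, \dots, 1)^T$, of the length
required by the context.

\item $d_M$ is the column of diagonal entries of a square matrix $M$. For
$A,B \in \C^{n \times a}$, the $j$th diagonal entry of $AB^T$ is
$\sum_k a_{jk} b_{jk}$, so
\begin{equation}\label{Erowsums}
d_{AB^T} = (A \circ B) \be.
\end{equation}
\end{itemize}

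In order to settle a conjecture of Novak~\cite{N} on numerical
integration, Vyb\'iral replaced the zero in Schur's theorem by a matrix
of rank at most one.

\begin{theorem}[\cite{V}]\label{TV}
If $A,B \in \C^{n \times n}$, then
$AA^* \circ BB^* \geq \frac{1}{n} d_{AB^T} d_{AB^T}^*$.
\end{theorem}

For real rectangular $A,B$ with $AA^T = BB^T$ of rank $r$, Hinrichs,
Krieg, Novak and Vyb\'iral~\cite{HKNV} obtained the constant $1/(2r)$,
and asked for $1/r$.

\subsection{The main result}

Khare answered this question with the following theorem. The purpose of
this note is to give a simpler proof of it.

\begin{utheorem}[{\cite{K}}]\label{Tmain}
Let $n,a \geq 1$, and let $A,B \in \C^{n \times a}$ be nonzero. Then
\begin{equation}\label{Emain}
AA^* \circ BB^* \ \geq \ \frac{1}{\min(\rk(AA^*), \rk(BB^*))} \,
d_{AB^T} d_{AB^T}^*.
\end{equation}
The constant cannot be increased, for any given values of $n$, $a$ and
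the two ranks.
\end{utheorem}

We know of three earlier proofs. The last two treat a wider class of
products, and we describe them as they apply to the Schur product.
\begin{itemize}
\item Khare~\cite{K} uses a trace identity to write the quadratic form of
the left side at $u$ as the squared Frobenius norm of
$A^* \diag(u) \overline{B}$. He pairs this matrix with an operator built
from $\ker A$ and the range of $B^T$, estimates the norm of that
operator, and applies the tracial Cauchy--Schwarz inequality.

\item Guillot, Mashreghi and Vishwakarma~\cite[Theorem~A]{GMV} reach such
a Frobenius norm through Kronecker products and vectorization. They then
prove and apply the inequality $|\tr T|^2 \leq \rk(T) \tr(T^*T)$.

\item Evert, Jury and McCullough~\cite[Theorem~3.3]{EJM} pass to
$AA^* \otimes BB^*$. They apply a tensor product of two projections to
$\sum_j e_j \otimes e_j$, estimate the norm of the resulting vector, and
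return by vectorization and a compression.
\end{itemize}

Each of these proofs first moves the problem to a space of matrices or
tensors, and makes an estimate there. The proof below omits both steps.
It uses only~\eqref{Eschur} and the fact that $H \geq 0$ implies
$THT^* \geq 0$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Put $d := d_{AB^T}$. Recall that $\rk(AA^*) = \rk A$, and likewise for
$B$. By symmetry, assume $r := \rk A \leq \rk B$. Let $P$ be the
orthogonal projection of $\C^a$ onto $(\ker A)^\perp$, so that $AP = A$
and $\tr P = r$. By the Schur product theorem,
\begin{equation}\label{Eborder}
0 \ \leq \
\begin{pmatrix} A \\ P \end{pmatrix}
\begin{pmatrix} A \\ P \end{pmatrix}^{\!*} \circ
\begin{pmatrix} B \\ \Id_a \end{pmatrix}
\begin{pmatrix} B \\ \Id_a \end{pmatrix}^{\!*}
\ = \
\begin{pmatrix} AA^* \circ BB^* & A \circ B \\
(A \circ B)^* & P \circ \Id_a \end{pmatrix}.
\end{equation}
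Add up the last $a$ rows and the last $a$ columns; that is, multiply by
$\Id_n \oplus\, \be^T$ on the left and by its adjoint on the right.
By~\eqref{Erowsums}, this gives
\[
\begin{pmatrix} AA^* \circ BB^* & d \\ d^* & r \end{pmatrix} \geq 0.
\]
Now take the Schur complement of $r$; that is, multiply by
$\begin{pmatrix} \Id_n & -d/r \end{pmatrix}$ on the left and by its
adjoint on the right. The result is
$AA^* \circ BB^* - \frac{1}{r} dd^* \geq 0$, which is~\eqref{Emain}.

For optimality, let $1 \leq r \leq s \leq \min(n,a)$, and pad $\Id_r$ and
$\Id_s$ with zeros to form $A, B \in \C^{n \times a}$. Then
$AA^* \circ BB^* = \Id_r \oplus\, 0$ and $d = e_1 + \dots + e_r$. If
$AA^* \circ BB^* \geq c \, dd^*$, then evaluating both quadratic forms at
$d$ gives $r \geq c r^2$, so $c \leq 1/r$.
\end{proof}

\begin{remark}[Sources of the ingredients]
Multiplying two positive block matrices entrywise and taking a Schur
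complement is a classical technique; see Wang--Zhang~\cite{WZ},
Liu~\cite{L} and Zhang~\cite{Z}. With $\Id_a$ in place of $P$,
\eqref{Eborder} is a standard proof of Amemiya's inequality~\cite{A},
\begin{equation}\label{Eamemiya}
AA^* \circ BB^* \geq (A \circ B)(A \circ B)^*,
\end{equation}
and adding up the border then gives Vyb\'iral's constant $1/a$. The idea
of bringing in the rank through a projection is Khare's, and it is also
used in~\cite{GMV,EJM}. Our contribution is to place that projection in
the corner of the block matrix. There the Schur product with $\Id_a$
keeps only its diagonal, whose sum is exactly the rank.
\end{remark}

\begin{remark}[The proof in coordinates]
Diagonalizing $P$ gives a variant without block matrices. For unitary
$U$, the substitution $(A,B) \mapsto (AU, B\overline{U})$ changes none of
$AA^*$, $BB^*$, $AB^T$. Choose $U$ so that its last $a-r$ columns span
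$\ker A$, and let $x_j, y_j$ be the columns of $AU, B\overline{U}$. Then
$x_j = 0$ for $j > r$, so $d = \sum_{j \leq r} x_j \circ y_j$.
By~\eqref{Eschur} and the Cauchy--Schwarz inequality,
\[
AA^* \circ BB^* \geq \sum_{j \leq r} (x_j \circ y_j)(x_j \circ y_j)^*
\geq \frac{1}{r} dd^*.
\]
This last display is Vyb\'iral's calculation in~\cite{V}. A reduction of
the number of columns, to $2r$, appears in~\cite{HKNV}. To reach $r$, it
is enough to reduce the columns of only one of the two factors.
\end{remark}

\subsection{Refinements from the same block matrix}

Khare~\cite{K} also discusses lower bounds of higher rank, and products
of more than two matrices. Bordering gives a result of each kind. The
first refines both~\eqref{Emain} and~\eqref{Eamemiya}.

\begin{prop}
Let $A,B \in \C^{n \times a}$ be nonzero, with columns $x_j, y_j$. Let
$P = (p_{jk})$ be the orthogonal projection onto $(\ker A)^\perp$, and
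let $K := \{ j : x_j \neq 0 \}$. Then $0 < p_{jj} \leq 1$ for $j \in K$,
and
\[
AA^* \circ BB^* \ \geq \ \sum_{j \in K} \frac{1}{p_{jj}}
(x_j \circ y_j)(x_j \circ y_j)^* \ \geq \
\frac{1}{\rk A} \, d_{AB^T} d_{AB^T}^*.
\]
\end{prop}

\begin{proof}
The number $p_{jj} = \| P e_j \|^2 \leq 1$ vanishes exactly when
$x_j = A e_j = 0$. Note that~\eqref{Eborder} holds whichever of $A,B$ has
the smaller rank. Keep only those border rows and columns that are
indexed by $K$. The corner is now an invertible diagonal matrix, and its
Schur complement gives the first inequality. For the second, apply the
Cauchy--Schwarz inequality to
$u^* d_{AB^T} = \sum_{j \in K} u^* (x_j \circ y_j)$ with the weights
$p_{jj}$, whose sum is $\rk A$.
\end{proof}

\begin{prop}
Let $m \geq 2$, let $A_1, \dots, A_m \in \C^{n \times a}$ be nonzero, and
put $w := (A_1 \circ \dots \circ A_m) \be$. Then
\[
A_1 A_1^* \circ \dots \circ A_m A_m^* \ \geq \
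\frac{1}{\min_j \rk A_j} \, w w^*.
\]
\end{prop}

\begin{proof}
In~\eqref{Eborder}, border a factor of least rank $r$ by its projection
$P$, and each of the others by $\Id_a$. Since $m \geq 2$, the corner of
the Schur product is again $P \circ \Id_a$. Adding up the border leaves
$w$ in the last column and $r$ in the corner. Take the Schur complement
as before.
\end{proof}

\section{Passage to Hilbert spaces}

Khare extends Theorem~\ref{Tmain} to Hilbert--Schmidt operators by
repeating its proof with trace-class operators, and asks whether a
reduction to finite dimensions is possible. Truncating both the rows and
the columns gives such a reduction.

Let $X,Y$ be sets, and let $A,B : \ell^2(Y) \to \ell^2(X)$ be
Hilbert--Schmidt, with matrices $(a_{xy})$ and $(b_{xy})$. The matrix
$AA^* \circ BB^*$ has square-summable entries, so it defines a bounded
operator on $\ell^2(X)$. The vector $d = d_{AB^T}$, with coordinates
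$\sum_y a_{xy} b_{xy}$, lies in $\ell^1(X) \subset \ell^2(X)$ by the
Cauchy--Schwarz inequality.

\begin{theorem}[{\cite{K}}]
With $A,B,d$ as above, let $C$ be a bounded operator from a Hilbert space
into $\ell^2(X)$, and let $J := \{ x \in X : C^* e_x \neq 0 \}$. Suppose
that the submatrices $A_{J \times Y}$ and $B_{J \times Y}$ are nonzero,
and let $r \leq \infty$ be the smaller of their ranks. Then, with
$1/\infty := 0$,
\[
C^* (AA^* \circ BB^*) C \ \geq \ \frac{1}{r} \, C^* d d^* C,
\]
and the constant is optimal for every value of $r$.
\end{theorem}

\begin{proof}
The range of $C$ lies in $\ell^2(J)$. By continuity, it therefore
suffices to prove $u^* (AA^* \circ BB^*) u \geq \frac{1}{r} |u^* d|^2$
for $u$ supported on a finite set $F \subset J$. For finite
$G \subset Y$, put $A' := A_{F \times G}$ and $B' := B_{F \times G}$.
Since $\min(\rk A', \rk B') \leq r$, Theorem~\ref{Tmain} gives
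\[
A' A'^* \circ B' B'^* \geq \frac{1}{r} \, d_{A' B'^T} d_{A' B'^T}^*.
\]
(If $A'$ or $B'$ is zero, then both sides vanish.) Let $G$ increase to
$Y$. The rows of $A$ and $B$ are square-summable, so the two sides
converge entrywise to the $F \times F$ blocks of $AA^* \circ BB^*$ and
$\frac{1}{r} dd^*$. This proves the inequality.

For optimality, take $X = Y = \{ j \in \mathbb{N} : 1 \leq j \leq r \}$
and $A = B = C = \diag(2^{-j})$. For finite $m \leq r$, the vector
$u := \sum_{j \leq m} 4^j e_j$ lies in the range of $C$, and
$u^* (AA^* \circ BB^*) u = u^* d = m$. Hence any valid constant is at
most $1/m$ for all such $m$, and so is at most $1/r$.
\end{proof}

\end{document}
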